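\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PA}{\mathcal{PA}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\T}{\mathcal{T}}

\title{\bf Twins, Symmetry and Structural Entropy\\ in Preferential Attachment Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symmetries of a growing network affect how well it can be compressed and how much of its history can be recovered. \L{}uczak, Magner and Szpankowski proved that a preferential attachment graph with $n$ vertices and $m\ge3$ edges per vertex is symmetric with probability $O(n^{-\delta})$, for some small $\delta>0$. We show that this probability is asymptotic to $\frac{m!}{2}\bigl(\frac{m+1}{4m}\bigr)^m(\log n)^m/n^{m-2}$, and that the symmetry, when there is one, is almost always a single exchange of two vertices of degree $m$. For $m=2$, where symmetry was known to have probability bounded away from zero, we prove that it holds with high probability and that there are $2^{(9/64+o(1))\log^2n}$ automorphisms. We then show that for every $m\ge2$ the structural entropy is $(m-1)n\log n+s_mn+o(n)$, and we express $s_m$ through the local limit of the graph. Previously the second term was known only to be $O(n)$.
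\end{abstract}

\section{Introduction}

Graph symmetries matter whenever vertex labels are discarded, as happens in enumeration, in structural compression, and in reconstructing the order in which a network grew. For Erd\H{o}s--R\'enyi graphs, the information saved by dropping the labels is governed by the automorphism group \cite{CS}. For a growing graph a second quantity enters, namely the number of arrival orders compatible with its structure. In this paper we determine both quantities for the preferential attachment model \cite{BA}, in which each new vertex makes $m$ choices among the old ones with probabilities proportional to their degrees.

Magner, Janson, Kollias and Szpankowski \cite{MJKS} proved that this graph is symmetric with high probability for $m=1$, and with probability bounded away from zero for $m=2$. They conjectured asymmetry for $m\ge3$. \L{}uczak, Magner and Szpankowski \cite{LMS} proved the conjecture, bounding the probability of symmetry by $O(n^{-\delta})$ for an unspecified small $\delta>0$. To our knowledge this bound has not been improved, and the case $m=2$ has remained open.

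Our main result identifies the automorphism group for every $m\ge2$. Outside an event much rarer than symmetry itself, automorphisms only permute \emph{twins}, that is, vertices of degree $m$ with the same neighbors. This gives the exact asymptotics of the probability of symmetry for $m\ge3$, and it shows that the graph is symmetric with high probability for $m=2$.

We take from \cite{LMS} the observation that the oldest vertex moved by an automorphism made the same choices as its image. The proof in \cite{LMS} then separates the earliest vertices by their degrees. This cannot give the right rate, since two early vertices have equal degrees with probability far larger than $n^{2-m}$. We look instead at the degrees of a bounded number of later neighbors of the two vertices. A P\'olya urn estimate shows that each such neighbor reduces the probability of symmetry by a further polynomial factor.

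We next turn to the structural entropy, the entropy of the unlabeled graph. For $m\ge3$ it was shown in \cite{LMS} to be $(m-1)n\log n+O(n\log\log n)$. Ismaili Alaoui, Namrata and Wild \cite{INW} gave an encoding with redundancy $O(n)$, which reduces the error term to $O(n)$. We prove that the second term is asymptotically linear and identify its coefficient. The main step is to count the admissible arrival orders up to a factor $e^{o(n)}$.

We now mention some other related work. Asymmetry of random graphs was first proved by Erd\H{o}s and R\'enyi \cite{ER}. Later results cover regular graphs \cite{KSV}, given degree sequences \cite{BGS} and small-world graphs \cite{KLPS}. The directions of the edges of a preferential attachment graph can be recovered by peeling; see \cite{SMGS,INW}. Our count of arrival orders uses Stanley's order polytope \cite{Stanley} and the FKG inequality, which Shepp \cite{Shepp} applied to linear extensions. It also uses the belief propagation equations with which Cantwell and Moore \cite{CM} estimated numbers of linear extensions of sparse orders. What we add is a proof that a monotone solution of these equations describes the finite graph.

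Section~\ref{sec:main} states the results, and Section~\ref{sec:deg} collects estimates on degrees. The two theorems are proved in Sections~\ref{sec:sym} and~\ref{sec:ent}.

\section{Main Results}\label{sec:main}

Throughout, $m\ge2$ is fixed and $\log$ is the natural logarithm. Constants may depend on $m$ and may change from line to line. We write $[n]=\{1,\dots,n\}$ and $(d)_k=d(d+1)\cdots(d+k-1)$.

We use the model $\PA(m;n)$ of \cite{LMS}. The graph $G_1$ is the vertex $1$ with $m$ loops. Given $G_t$, vertex $t+1$ makes $m$ independent choices in $[t]$, each with distribution
\[
p_t(w)=\frac{\deg_t(w)}{2mt},
\]
and is joined by one edge to each choice. Here $\deg_t$ is the degree in $G_t$. We count loops twice, as is needed for these probabilities to sum to one. We put $G=G_n$. Isomorphisms are required to preserve edge multiplicities, and $\Aut(G)$ denotes the automorphism group.

The choices of $v$ are its \emph{parents}, and $v$ is a \emph{child} of each of them. Every vertex counts among its own ancestors and its own descendants. Deleting the loops of $G_t$ and directing each edge from child to parent gives a directed acyclic graph (DAG) $D_t$. The following fact underlies the peeling procedure mentioned above.

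\begin{lemma}[Directions are determined by the structure]\label{lem:dir}
An isomorphism between two possible values of $G_n$ fixes vertex $1$ and preserves the directions of the edges.
\end{lemma}
\begin{proof}
Only vertex $1$ has loops, so it is fixed. The isomorphism therefore gives two acyclic orientations of one multigraph with the same out-degrees. Take the edges on which they differ, directed as in the first orientation. In this subgraph every vertex has equal in- and out-degree. If it had any edge, it would contain a directed cycle.
\end{proof}

Two distinct vertices of $\{2,\dots,n\}$ are \emph{matched} if they have the same multiset of parents. They are \emph{twins} if they are matched and neither has a child in $G$. A \emph{twin class} is a maximal set of pairwise twins. Every permutation of a twin class is an automorphism. Put
\[
\lambda_n=\frac{m!}{2}\Bigl(\frac{m+1}{4m}\Bigr)^m\frac{(\log n)^m}{n^{m-2}}.
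\]

\begin{theorem}[Symmetries of preferential attachment graphs]\label{thm:sym}
Let $G\sim\PA(m;n)$ with $m\ge2$ fixed. There is $c=c(m)>0$ for which the following hold.
\begin{itemize}
\item[(a)] With probability $1-O(n^{2-m-c})$, the group $\Aut(G)$ is the direct product of the symmetric groups on the twin classes.
\item[(b)] If $m\ge3$, then
\[
P(|\Aut(G)|>1)=\lambda_n\Bigl(1+O\Bigl(\frac1{\log n}\Bigr)\Bigr),\qquad P(|\Aut(G)|>2)=O(n^{2-m-c}).
\]
\item[(c)] If $m=2$, then $P(|\Aut(G)|=1)=O(1/\log n)$, and
\[
\log_2|\Aut(G)|=\tfrac{9}{64}\log^2n+O_P(\log^{3/2}n).
\]
\end{itemize}
\end{theorem}

\begin{remark}
The bound $O(n^{-\delta})$ of \cite{LMS} thus holds exactly when $\delta<m-2$. For $m=3$, the probability of symmetry is asymptotic to $(\log n)^3/(9n)$.
\end{remark}

Let $S(G)$ be the isomorphism class of $G$. The \emph{structural entropy} is the Shannon entropy $H(S(G))$. Two definitions are needed to state its expansion.

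The first is the \emph{order polytope} of a finite DAG $A$. It consists of the points $x\in[0,1]^A$ with $x_w\le x_v$ whenever $w$ is a parent of $v$. Let $\vol(A)$ be its volume and $\mu_A$ the uniform measure on it. If $e(A)$ is the number of orderings of $A$ in which parents precede children, then $e(A)=|A|!\,\vol(A)$. A set of vertices in a DAG is \emph{closed} if it contains all children of its members. We identify a set of vertices with the DAG it induces.

The second is the \emph{P\'olya point tree} $(\T,o)$ of Berger, Borgs, Chayes and Saberi \cite{BBCS}, which is generated outwards from the root $o$. The root has a birth time uniform in $[0,1]$. A vertex born at time $y$ has $m$ parents, and those not yet generated have independent birth times $yU^2$, with $U$ uniform in $[0,1]$. Its children not yet generated are born at the points of a Poisson process on $[y,1]$ with intensity $\Gamma\,dx/(2\sqrt{xy})$. Here $\Gamma$ is an independent Gamma variable of scale $1$. Its shape is $m+1$ if the vertex was generated as a parent, and $m$ otherwise. We keep the directions of the edges and forget the birth times.

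Every vertex of $\T$ has finitely many descendants (see Section~\ref{sec:ent}). We may therefore define the random function
\[
F(x)=\inf\{\mu_A(x_o\le x):\ A\subset\T\text{ finite and closed},\ o\in A\},\qquad 0\le x\le1.
\]
Let $F_1,\dots,F_m$ be independent copies of $F$ under the law of $\T$ reweighted by $\deg(o)/(2m)$. Put
\begin{equation}\label{eq:kappa}
\kappa_m=-\E\log\int_0^1F_1(x)\cdots F_m(x)\,dx,\qquad
\alpha_m=\sum_{d\ge m}\frac{\log d}{(d+1)(d+2)}.
\end{equation}

\begin{theorem}[Linear term of the structural entropy]\label{thm:ent}
Let $G\sim\PA(m;n)$ with $m\ge2$ fixed. Then $\kappa_m$ is finite, $\E\log e(D_n)=\log n!-\kappa_mn+o(n)$, and
\[
H(S(G))=(m-1)n\log n+s_mn+o(n),
\]
where $s_m=m\log(2m)-m+1-\log m!-m(m+1)\alpha_m+\kappa_m$.
\end{theorem}

\section{Results on the Degree Sequence}\label{sec:deg}

This section contains a moment bound, a formula for childless vertices, and an anticoncentration estimate. The first two rest on Newton's formula and an obvious inequality:
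\begin{equation}\label{eq:newton}
(d+X)_k=\sum_{i=0}^k\binom Xi\frac{k!}{(k-i)!}\,(d+i)_{k-i},\qquad d^i(d+i)_{k-i}\le(d)_k.
\end{equation}
Let $h_t(w)$ be the number of descendants of $w$ in $G_t$, and let $Q_t=\sum_wp_t(w)^2$.

\begin{lemma}[Moment bounds]\label{lem:mom}
For every integer $k\ge1$ and all $w\le s\le t$,
\[
\E[\deg_t(w)^k\mid G_s]\le C_k(t/s)^{k/2}\deg_s(w)^k,\qquad \E h_t(w)^k\le C_k(t/w)^{mk},
\]
and $\E Q_t^k\le C_k(\log(t+1)/t)^k$.
\end{lemma}
\begin{proof}
Given $\deg_t(w)=d$, the next increment $X$ is binomial with parameters $m$ and $d/(2mt)$. By \eqref{eq:newton},
\[
\E(d+X)_k\le(d)_k\Bigl(1+\frac k{2mt}\Bigr)^m\le(d)_k\,e^{k/(2t)}.
\]
Iterating gives the first bound.

A closed set of $h$ vertices has total degree at most $2mh$, since every edge meeting it was created by one of its members. So, given $h_t(w)=h$, vertex $t+1$ is a descendant of $w$ with probability at most $mh/t$. Hence $\E[(h_{t+1}(w))_k\mid G_t]\le(h)_k(1+mk/t)$, which gives the second bound.

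The first bound gives $\|p_t(w)^2\|_k\le C_k/(tw)$. The third follows by Minkowski's inequality.
\end{proof}

In particular, $t^{-1}\sum_w\E\deg_t(w)^{3/2}\le C$. By H\"older's inequality, any nonnegative random variables $g_w$ satisfy
\begin{equation}\label{eq:holder}
\E\sum_{w\le t}p_t(w)g_w\le C\Bigl(\frac1t\,\E\sum_{w\le t}g_w^3\Bigr)^{1/3}.
\end{equation}

The next lemma adapts the subgraph calculation of Bollob\'as and Riordan \cite{BR}.

\begin{lemma}[Childless vertices with given parents]\label{lem:list}
Let $B\subset\{2,\dots,n\}$ have between one and four elements. For each $v\in B$ fix an ordered list of $m$ elements of $[v-1]\setminus B$. Let $k_w$ be the total number of occurrences of $w$ in the lists, and let $w_0$ be the oldest vertex that occurs. The probability that every $v\in B$ makes exactly the listed choices and has no child in $G_n$ is at most
\[
\bigl(1+O(1/w_0)\bigr)\,(2m\sqrt n)^{-m|B|}\prod_w(m)_{k_w}w^{-k_w/2}.
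\]
Equality holds if no single list contains a repetition.
\end{lemma}
\begin{proof}
Let $k_w(t)$ count the occurrences of $w$ in the lists of vertices $v>t$. Put $K_t=\sum_{w\le t}k_w(t)$ and $j_t=|B\cap[t]|$. Let
\[
\Phi_t=\prod_{w\le t}(\deg_t(w))_{k_w(t)}
\]
if no requirement has been violated up to time $t$, and let $\Phi_t=0$ otherwise. We want $\E\Phi_n$. The process starts from $\Phi_{w_0}=(m)_{k_{w_0}}$, or from $(2m)_{k_1}$ if $w_0=1$. The error term absorbs the difference.

Suppose that $t+1\notin B$ and $\Phi_t\ne0$. The new vertex avoids $B$ with probability $(1-j_t/(2t))^m$. Given this, its choices are independent, and each equals $w\notin B$ with probability $p_t(w)(1+O(1/t))$. Let $X_w$ be the number of choices equal to $w$, and expand $\prod_{w\le t}(\deg_t(w)+X_w)_{k_w(t)}$ by \eqref{eq:newton}. The term of total order zero is $\Phi_t$. The terms of order one have expectation $\Phi_t(K_t/(2t)+O(t^{-2}))$, and the others have expectation $O(\Phi_t/t^2)$. Thus
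\[
\E[\Phi_{t+1}\mid G_t]=\Phi_t\,(m)_{k_{t+1}}\Bigl(1+\frac{K_t-mj_t}{2t}+O(t^{-2})\Bigr).
\]

Suppose next that $t+1\in B$ and that its list contains $w$ exactly $i_w$ times. This list is chosen with probability $(2mt)^{-m}\prod_w\deg_t(w)^{i_w}$. By \eqref{eq:newton}, $\E[\Phi_{t+1}\mid G_t]\le(2mt)^{-m}\Phi_t$, with equality if every $i_w\le1$.

Now multiply over $t\ge w_0$. Up to an overall factor $1+O(1/w_0)$, an occurrence of $w$ in the list of $v$ contributes $(v/w)^{1/2}$, each $v\in B$ contributes $(v/n)^{m/2}(2mv)^{-m}$, and each $w$ contributes $(m)_{k_w}$. The powers of $v$ cancel, and the formula follows.
\end{proof}

Our last estimate says that the degrees within a set of vertices stay unpredictable even when everything else is known.

\begin{lemma}[Anticoncentration of several degrees]\label{lem:urn}
Let $s\le n$ and $r\ge1$. Let $U\subset[s]$ be a set of $L=r+m$ vertices determined by $G_s$, and put $W_t=\sum_{u\in U}\deg_t(u)$. Let $\mathcal H$ record $G_s$ and all later choices, except that for a choice in $U$ it records only that the choice lies in $U$. Then, given $\mathcal H$, each value of $(\deg_n(u))_{u\in U}$ has probability at most $(W_s/W_n)^r$. Moreover,
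\[
\E[(W_s/W_n)^r\mid G_s]\le C_r(s/n)^{r/4}.
\]
Both statements remain true if one vertex after $s$ is forced to make choices that are determined by $G_s$ and lie outside $U$.
\end{lemma}
\begin{proof}
A choice of $u\in U$ by vertex $t+1$ has probability $\frac{W_t}{2mt}\cdot\frac{\deg_t(u)}{W_t}$. The first factor is determined by $\mathcal H$, and so are the probabilities of all choices outside $U$. Hence, given $\mathcal H$, the choices in $U$ arrive in batches of known sizes $W_{t+1}-W_t\le m$. The choices in a batch are independent with distribution $\deg_t(u)/W_t$.

Compare this with the ordinary P\'olya urn, whose weights are updated after every draw. For a batch of size $k$, the ratio of the probability of an outcome to its probability in the urn is at most
\[
\prod_{i=0}^{k-1}\Bigl(1+\frac i{W_t}\Bigr)\le\Bigl(\frac{W_{t+1}}{W_t}\Bigr)^{m-1}.
\]
Over all batches the ratio is at most $(W_n/W_s)^{m-1}$.

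In the urn, regard the initial weight as $W_s$ balls of different colors. The numbers of draws of these colors form a uniformly random composition of $W_n-W_s$ into $W_s$ nonnegative parts. By stars and bars, this is a uniformly random $(W_s-1)$-subset of $[W_n-1]$. Prescribing the $L$ final degrees forces $L-1$ given positions to lie in the subset. This has probability at most $(W_s/W_n)^{L-1}$. The first claim follows, since $(L-1)-(m-1)=r$.

For the second claim, let $X=W_{t+1}-W_t$. As $X\le m$ and $W_t\ge mL$, we have $rX/W_t\le1$. Therefore
\[
(W_t/W_{t+1})^r\le(1+rX/W_t)^{-1}\le1-rX/(2W_t).
\]
Since $\E[X\mid G_t]=W_t/(2t)$, the conditional expectation of the left side is at most $e^{-r/(4t)}$. Multiply over $s\le t<n$.

A forced step does not affect the first argument. In the second it removes one factor, which changes only $C_r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sym}}\label{sec:sym}

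Call a matched pair $\{a,b\}$ \emph{active} if some automorphism of $G$ maps $a$ to $b$. Suppose that $\sigma\in\Aut(G)$ moves $v$, and let $u$ be the oldest ancestor of $v$ moved by $\sigma$. The parents of $u$ are fixed, so $u$ and $\sigma(u)$ are matched by Lemma~\ref{lem:dir}. Thus:
\begin{equation}\label{eq:anc}
\text{every vertex moved by $\sigma$ has an ancestor $u$ for which $\{u,\sigma(u)\}$ is active.}
\end{equation}
We first bound the probability that a given pair is active. We then show that active pairs are almost always twins, and finally we count twins.

\begin{proposition}\label{prop:active}
For $2\le a<b\le n$,
\[
P(\{a,b\}\text{ is active})\le\frac{C(\log n)^m}{n^{m-1}\sqrt{ab}}.
\]
\end{proposition}
\begin{proof}
Put $y=ab/n^2$, so that $(a/n)^2\le y\le a/n$. Let $P'$ be the law of the process in which $b$ is forced to copy the choices of $a$. Let $\mathcal S$ be the event that some automorphism maps $a$ to $b$. The main task is to show that, for every value of $G_a$,
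\begin{equation}\label{eq:forced}
P'(\mathcal S\mid G_a)\le Cy^{m/2-1/4}.
\end{equation}
Set $\theta=1/(6m)$, $r=24m^2$, $L=r+m$ and $s=\lceil n(a/n)^\theta\rceil$. Then $a\le s\le n$.

\emph{Step 1: many children arrive by time $s$.} Call a vertex of $(a,s]\setminus\{b\}$ \emph{useful} if exactly one of its $m$ choices lies in $\{a,b\}$. Let $Z$ be the number of useful vertices.

For $t\ge a$, put $j_t=|\{a,b\}\cap[t]|$ and let $q_t$ be the $p_t$-measure of $\{a,b\}\cap[t]$. Degrees are at least $m$, so $q_t\ge j_t/(2t)$. Under $P'$ no edge has both ends in $\{a,b\}$, so $q_t\le1/2$. The function $q\mapsto mq(1-q)^{m-1}$ is unimodal, so on this interval it is smallest at an endpoint. Hence each vertex $t+1\in(a,s]\setminus\{b\}$ is useful with conditional probability at least $mj_t/(2t)-C/t^2$. Summing over $t$ gives at least $\frac m2\log(s^2/(ab))-C$, whether or not $b\le s$. It follows that
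\[
P'(Z<2L\mid G_a)\le\theta^{-2L}\,\E'[\theta^Z\mid G_a]\le C(ab/s^2)^{(1-\theta)m/2}.
\]
Now $ab/s^2\le y(a/n)^{-2\theta}\le y^{1-2\theta}$ and $(1-\theta)(1-2\theta)\ge1-1/(2m)$. So this probability is at most $Cy^{m/2-1/4}$.

\emph{Step 2: the degrees of these children separate $a$ from $b$.} Suppose that $Z\ge2L$. Using $G_s$, select a set $U$ of $L$ useful vertices that are all children of the same member of $\{a,b\}$. Let $\mathcal H$ be as in Lemma~\ref{lem:urn}. The lemma applies under $P'$, because the parents of $a$ are not in $U$.

The record $\mathcal H$ determines the children of $a$ and of $b$, with multiplicities, and the final degrees of all vertices outside $U$. On $\mathcal S$, the children of $a$ and the children of $b$ have the same multiset of final degrees, where a child is counted once for each edge. Each member of $U$ is counted once on one side of this equality and not at all on the other. So $\mathcal S$ forces the multiset of final degrees of $U$ to take a value determined by $\mathcal H$. This leaves at most $L!$ degree vectors. By Lemma~\ref{lem:urn}, on $\{Z\ge2L\}$,
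\[
P'(\mathcal S\mid G_s)\le C(s/n)^{r/4}\le C(a/n)^{\theta r/4}\le Cy^{\theta r/8}=Cy^{m/2}.
\]
Together with Step 1, this proves \eqref{eq:forced}.

\emph{Step 3: the cost of the forced step.} Let $w_1,\dots,w_m$ be the choices of $a$. Put
\[
\pi=P(a,b\text{ are matched}\mid G_{b-1})\le m!\prod_ip_{b-1}(w_i).
\]
We apply H\"older's inequality and Lemma~\ref{lem:mom}, and use $\deg_a(w_i)\le2\deg_{a-1}(w_i)$. This gives
\[
\E[\pi^{2m}\mid G_a]^{1/(2m)}\le C(a/b)^{m/2}\prod_ip_{a-1}(w_i).
\]
The last product has expectation $\E Q_{a-1}^m\le C(\log n/a)^m$. The laws $P$ and $P'$ agree up to time $b-1$, so
\[
P(\{a,b\}\text{ is active}\mid G_a)=\E'[\pi\mathbf 1_{\mathcal S}\mid G_a]\le\E[\pi^{2m}\mid G_a]^{1/(2m)}\,P'(\mathcal S\mid G_a)^{1-1/(2m)}.
\]
By \eqref{eq:forced}, the last factor is at most $Cy^{(m-1)/2}$. Taking expectations gives the bound $C(\log n)^m(ab)^{-m/2}y^{(m-1)/2}$, which is the one claimed.
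\end{proof}

\begin{proposition}\label{prop:twin}
For some $c>0$, with probability $1-O(n^{2-m-c})$ every active pair is a pair of twins.
\end{proposition}
\begin{proof}
Let $\gamma>0$ be a small constant, and call $v$ \emph{late} if $v>n^{1-\gamma}$. By Proposition~\ref{prop:active}, the probability that some active pair contains a vertex that is not late is
\begin{equation}\label{eq:early}
O\bigl(n^{2-m-\gamma/2}(\log n)^m\bigr).
\end{equation}

Suppose now that all active pairs consist of late vertices, and that one of them, $\{a,b\}$, is not a pair of twins. Take $\sigma\in\Aut(G)$ with $\sigma(a)=b$. Then $a$ has a child $u$. Since $m\ge2$, the vertex $u$ made another choice $w$, which may also equal $a$. We claim that $G$ contains one of two configurations.
\begin{itemize}
\item[(I)] A late matched pair $\{a,b\}$, distinct vertices $u,u'$ and a vertex $w$, where $u$ chooses $a$ and $w$, and $u'$ chooses $b$ and $w$.
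\item[(II)] Late matched pairs $\{a,b\}$ and $\{a',b'\}$, which may overlap or coincide, and a vertex $u$, where one choice of $u$ is $a$ and another is a descendant of $a'$.
\end{itemize}
If $\sigma$ moves $w$, then \eqref{eq:anc} gives (II). If $\sigma$ fixes $u$, then $u$ also chooses $b$, and we have (II) with $a'=b$. If $\sigma$ fixes $w$ and moves $u$, we have (I) with $u'=\sigma(u)$. This proves the claim.

The parents of a matched pair are older than both of its members. So neither member can choose a descendant of either member. Hence in both configurations the vertices $u$ and $u'$ lie outside the matched pairs. They are also late.

Let $\mathcal G_t$ be the event that $\deg_s(v)\le n^\gamma\sqrt{s/v}$ for all $v\le s\le t$, and that $h_t(v)\le n^{(m+1)\gamma}$ for all late $v\le t$. These events decrease with $t$. By Lemma~\ref{lem:mom} with large $k$ and Markov's inequality, $\mathcal G_n$ fails with probability $O(n^{-m})$.

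Let $\lesssim$ hide a factor $O(n^{C\gamma})$, with $C$ depending only on $m$. On $\mathcal G_{t-1}$, a choice of a late vertex $t$ equals a given vertex $v$ with conditional probability $\lesssim(nv)^{-1/2}$. It is a descendant of a given late vertex with conditional probability $\lesssim1/n$. Exposing the choices one at a time, we may multiply these bounds over distinct choices.

The sums of these bounds over a late matched pair, over three late vertices with the same parents, and over two disjoint late matched pairs are, respectively,
\[
\lesssim n^2\Bigl(\sum_v\frac1{nv}\Bigr)^m\lesssim n^{2-m},\qquad
\lesssim n^3\Bigl(\sum_v\frac1{(nv)^{3/2}}\Bigr)^m\lesssim n^{3-3m/2},\qquad
\lesssim n^{4-2m}.
\]
All three are $\lesssim n^{2-m}$, because $m\ge2$. In (I), the vertices $u,u',w$ contribute a further factor $\lesssim n^2\cdot n^{-2}\sum_w(nw)^{-1}\lesssim1/n$. In (II), the vertex $u$ contributes a factor $\lesssim n\cdot n^{-2}=1/n$. So the probability that $\mathcal G_n$ holds and a configuration occurs is $\lesssim n^{1-m}$. Taking $\gamma$ small and adding \eqref{eq:early} completes the proof.
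\end{proof}

\begin{lemma}[Number of twins]\label{lem:count}
Let $N$ be the number of pairs of twins, and $N_3$ the number of triples of pairwise twins. Then
\[
\E N=\lambda_n\bigl(1+O(1/\log n)\bigr),\qquad \E N_3=O(n^{3-3m/2}),
\]
\[
\E N(N-1)\le\lambda_n^2\bigl(1+O(1/\log n)\bigr)+O(n^{3-3m/2}).
\]
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:list}. Fix $a<b$ and a list of distinct parents $w_1,\dots,w_m<a$ for $a$. There are $m!$ matching lists for $b$, and each pair of lists has probability
\[
\bigl(1+O(1/\min_iw_i)\bigr)(4m^2n)^{-m}\prod_i\frac{m(m+1)}{w_i}.
\]
Since $\sum w^{-2}$ converges, the error terms contribute $O(n^{-m}\log^{m-1}n)$ to the sum over lists. Lists with a repeated parent contribute no more than this, because that parent has $k_w\ge4$. So $a$ and $b$ are twins with probability
\[
m!\Bigl(\frac{m+1}{4mn}\Bigr)^m\bigl(\log^ma+O(\log^{m-1}n)\bigr).
\]
Summing over $a<b\le n$ gives $\E N$.

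For a triple, every parent has $k_w\ge3$. The sum over lists therefore converges, and $\E N_3=O(n^3\cdot n^{-3m/2})$.

Overlapping pairs contribute $6\,\E N_3$ to $\E N(N-1)$. For two disjoint pairs we repeat the first calculation with $|B|=4$. The terms with $2m$ distinct parents sum to at most $\lambda_n^2(1+O(1/\log n))$. In each other term some $k_w\ge4$, so these terms sum to $O(\lambda_n^2/\log^2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Suppose that all active pairs are twins, and let $\sigma\in\Aut(G)$ move $v$. The ancestor $u$ given by \eqref{eq:anc} has no child, so $u=v$. Thus $\sigma$ only permutes twin classes within themselves. Part (a) now follows from Proposition~\ref{prop:twin}.

On the event in (a), we have $|\Aut(G)|>1$ exactly when $N\ge1$, and $|\Aut(G)|>2$ exactly when $N\ge2$. For $m\ge3$, Lemma~\ref{lem:count} gives $\E N(N-1)=O(n^{2-m-1/2})$. Part (b) follows from
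\[
\E N-\E N(N-1)\le P(N\ge1)\le\E N,\qquad P(N\ge2)\le\E N(N-1).
\]

For $m=2$ we have $\lambda_n=\frac9{64}\log^2n$, $\operatorname{Var}N=O(\log^3n)$ and $\E N_3=O(1)$. Chebyshev's inequality gives $P(N=0)=O(1/\log n)$ and $N=\lambda_n+O_P(\log^{3/2}n)$. A twin class of size $k$ satisfies $0\le\binom k2-\log_2k!\le3\binom k3$. So on the event in (a) we have $0\le N-\log_2|\Aut(G)|\le3N_3$. This proves (c).
\end{proof}

\section{Proof of Theorem~\ref{thm:ent}}\label{sec:ent}

We first reduce the theorem to the evaluation of $\E\log\vol(D_n)$. We then show that $\mu_{D_n}$ can be approximated locally. We use the following result of Garavaglia, Hazra, van der Hofstad and Ray \cite{GHHR}, which extends that of \cite{BBCS}.

\begin{fact}[Local limit]\label{fact:local}
Fix $R$ and a finite rooted directed tree $\tau$. The proportion of vertices of $D_t$ whose ball of radius $R$ is isomorphic to $\tau$ converges in probability, as $t\to\infty$, to the probability that the ball of radius $R$ around $o$ in $\T$ is isomorphic to $\tau$.
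\end{fact}

Our process is their model (E), with constant out-degree $m$, with $\delta=0$, and with initial graph $G_2$. Their theorem includes the birth times as marks, and these determine the directions. The root has degree $d\ge m$ with probability $2m(m+1)/(d(d+1)(d+2))$ \cite{BBCS}, so its mean degree is $2m$.

As a local limit, $\T$ obeys the mass transport principle \cite{AL}. This says that if vertices send nonnegative masses to one another by an isomorphism-invariant rule, then the expected masses sent and received by $o$ are equal. By Lemma~\ref{lem:mom}, the number of descendants of a uniformly chosen vertex of $G_t$ is tight. Hence $o$ has finitely many descendants almost surely, and by mass transport so does every vertex of $\T$.

\begin{lemma}[Reduction to arrival orders]\label{lem:reduce}
We have $H(G)-H(S(G))=\E\log e(D_n)+O(\log^2n)$ and
\[
H(G)=mn\log n+\bigl(m\log(2m)-m-\log m!-m(m+1)\alpha_m\bigr)n+o(n).
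\]
\end{lemma}

The linear term here differs from the one announced without proof in \cite{LMS}, so we derive it in full.

\begin{proof}
Let $g$ be a possible value of $G$ in which $t$ chooses $w$ exactly $X_{tw}$ times. Then
\[
P(G=g)=\prod_{t=2}^n\frac{m!}{(2m(t-1))^m}\prod_{w<t}\frac{\deg_{t-1}(w)^{X_{tw}}}{X_{tw}!}.
\]
Let $M$ be the number of vertices with a repeated parent. We have $d^X\le(d)_X\le X!\,d^X$, and the rising factorials belonging to each $w$ telescope. Hence
\begin{equation}\label{eq:prob}
P(G=g)=e^{O(M)}\,\frac{(m!)^{n-1}}{\prod_{t<n}(2mt)^m}\,(2m)_{\deg_n(1)-2m}\prod_{w=2}^n(m)_{\deg_n(w)-m}.
\end{equation}
By Lemma~\ref{lem:mom}, $\E M\le m^2\sum_{t<n}\E Q_t=O(\log^2n)$.

The quantities $\log(m)_{d-m}=O(d\log d)$ are uniformly integrable, since the degree of a uniform vertex has a bounded moment of order $3/2$. By Fact~\ref{fact:local},
\[
\frac1n\,\E\sum_{w\ge2}\log(m)_{\deg_n(w)-m}\to\sum_{j\ge m}P(\deg(o)>j)\log j=m(m+1)\alpha_m.
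\]
Vertex $1$ contributes $o(n)$ by Lemma~\ref{lem:mom}. The formula for $H(G)$ now follows from \eqref{eq:prob} and Stirling's formula.

By Lemma~\ref{lem:dir}, exactly $e(D_n)/|\Aut(G)|$ possible values of $G$ have the structure $S(G)$. By \eqref{eq:prob}, their probabilities agree up to a factor $e^{O(M)}$, and $M$ depends only on the structure. Therefore
\[
H(G)-H(S(G))=H(G\mid S(G))=\E\log e(D_n)-\E\log|\Aut(G)|+O(\log^2n).
\]

It remains to bound $\E\log|\Aut(G)|$. Let $N_a$ count the active pairs $\{a,b\}$ with $b>a$. The orbit of $a$ under the pointwise stabilizer of $[a-1]$ has at most $1+N_a$ elements. So $|\Aut(G)|\le\prod_a(1+N_a)\le2^{\sum_aN_a}$. Proposition~\ref{prop:active} then gives $\E\log|\Aut(G)|=O(n^{2-m}\log^mn)=O(\log^2n)$.
\end{proof}

We need two standard properties of the measures $\mu_A$. First, the order polytope is a union of simplices of equal volume, one for each admissible ordering. It follows that
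\begin{equation}\label{eq:unif}
\text{under $\mu_A$, the coordinates form the same multiset in law as $|A|$ independent uniforms.}
\end{equation}
The second is a monotonicity property.

\begin{lemma}[Monotonicity]\label{lem:mono}
If $A$ is a closed subset of a finite DAG $A'$, then the marginal of $\mu_{A'}$ on $A$ stochastically dominates $\mu_A$.
\end{lemma}
\begin{proof}
The density of this marginal with respect to $\mu_A$ is proportional to the volume of the set of extensions of $x\in[0,1]^A$ to $A'$. An edge between $A$ and $A'\setminus A$ has its child in $A$. So this volume is increasing in $x$.

The order polytope is closed under coordinatewise minima and maxima. By the continuous FKG inequality \cite{KR}, bounded increasing functions are therefore nonnegatively correlated under $\mu_A$. The claim follows.
\end{proof}

Thus a small closed set around a vertex gives a lower bound for its coordinate. By \eqref{eq:unif}, the true coordinates have average mean $1/2$. The next proposition shows that the lower bounds already reach this average, so that they cannot lose anything.

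\begin{proposition}\label{prop:half}
Under the unweighted law of $\T$, we have $\E\int_0^1(1-F(x))\,dx\ge1/2$.
\end{proposition}
\begin{proof}
Fix $K$, and let $\T^{(K)}$ be the closed set of vertices with at most $K$ descendants. Within $\T^{(K)}$, each vertex has at most $K+m$ neighbors and at most $m^K$ ancestors. We work in one component of $\T^{(K)}$, and we let $A$ increase through its finite closed subsets.

For adjacent $u,v\in A$, let $A_{u|v}$ be the part of $A$ on the same side of the edge $uv$ as $u$. Put
\[
\psi^A_{u\to v}(x)=
\begin{cases}
\mu_{A_{u|v}}(x_u\le x)&\text{if $u$ is a parent of $v$,}\\
\mu_{A_{u|v}}(x_u>x)&\text{if $u$ is a child of $v$.}
\end{cases}
\]
By Lemma~\ref{lem:mono} these functions are monotone in $A$. So they converge pointwise to limits $\psi_{u\to v}$, which do not depend on how the component is exhausted.

If $u$ is a child of $v$, apply Lemma~\ref{lem:mono} to the set of descendants of $u$, on which $x_u$ is the smallest coordinate. With \eqref{eq:unif} this gives $\psi^A_{u\to v}(x)\ge(1-x)^K$. If $u$ is a parent of $v$, reverse all edges and replace $x$ by $1-x$. The same argument, applied to the ancestors of $u$ in $A_{u|v}$, gives $\psi^A_{u\to v}(x)\ge x^{m^K}$.

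Suppose that $A$ contains $v$ and all its neighbors in the component. Since $\T$ is a tree, the density of $x_v$ under $\mu_A$ is proportional to $\prod_{u\sim v}\psi^A_{u\to v}$. Its density under $\mu_{A_{v|u}}$ is proportional to the same product with the factor for $u$ omitted. By the bounds above, the normalizing constants are bounded below in terms of $K$ and $m$. So these densities converge boundedly to densities
\[
f_v\propto\prod_{u\sim v}\psi_{u\to v},\qquad f_{v|u}\propto\prod_{u'\sim v,\ u'\ne u}\psi_{u'\to v}.
\]
In particular, $\psi_{u\to v}$ is Lipschitz. Its derivative is $f_{u|v}$ if $u$ is a parent of $v$, and $-f_{u|v}$ if $u$ is a child of $v$.

Let $Z_{uv}=\int_0^1f_{v|u}\psi_{u\to v}$. This is the probability that independent variables with densities $f_{v|u}$ and $f_{u|v}$ are ordered as the edge $uv$ requires. It is therefore symmetric in $u$ and $v$, and it is bounded below in terms of $K$ and $m$. We have $f_v=f_{v|u}\psi_{u\to v}/Z_{uv}$ for each neighbor $u$, so the product rule gives
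\[
f_v'=\sum_{u\sim v}\frac{f_{v|u}\,\psi_{u\to v}'}{Z_{uv}}.
\]
Define the bounded symmetric edge weights
\[
J_{uv}=\frac1{Z_{uv}}\int_0^1x(1-x)f_{u|v}(x)f_{v|u}(x)\,dx.
\]
Integrating the derivative of $x(1-x)f_v(x)$ over $[0,1]$, we obtain
\[
\int_0^1(2x-1)f_v(x)\,dx=\sum_{u\text{ parent of }v}J_{uv}-\sum_{u\text{ child of }v}J_{uv},
\]
where both sums run over neighbors in $\T^{(K)}$.

Send mass $J_{uv}$ from child to parent along each edge of $\T^{(K)}$. The mass transport principle gives
\[
\E\Bigl[\mathbf 1\{o\in\T^{(K)}\}\int_0^1xf_o(x)\,dx\Bigr]=\tfrac12P(o\in\T^{(K)}).
\]
Closed subsets of $\T^{(K)}$ are closed in $\T$. Hence $F(x)\le\int_0^xf_o$ when $o\in\T^{(K)}$. The expectation in the proposition is thus at least $\frac12P(o\in\T^{(K)})$. Now let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
Write $\langle\cdot\rangle$ for the average under $\mu_{D_t}$. Let $w_1,\dots,w_m$ be the choices of vertex $t+1$. Integrating out its coordinate gives
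\[
V_t:=\frac{\vol(D_{t+1})}{\vol(D_t)}=\bigl\langle1-\max_ix_{w_i}\bigr\rangle.
\]
Let $V=\int_0^1F_1\cdots F_m$ be the integral in \eqref{eq:kappa}. We show that $V_t\to V$ in distribution and that $\E\log^2V_t$ is bounded.

\emph{Local approximation.} In $D_t$ or in $\T$, consider the subgraph induced by the vertices with at most $r$ descendants. For $v$ in this subgraph, let $A_r(v)$ consist of all descendants of the vertices within distance $r$ of $v$ in the subgraph. Let $F_{r,v}$ and $\xi_r(v)$ be the distribution function and the mean of $x_v$ under $\mu_{A_r(v)}$. For any other $v$, put $A_r(v)=\emptyset$, $F_{r,v}\equiv1$ and $\xi_r(v)=0$. The set $A_r(v)$ is closed, and it is determined by a ball around $v$ whose radius depends only on $r$.

In $\T$, the sets $A_r(o)$ increase and eventually contain any given finite set. So $F_{r,o}\downarrow F$ by Lemma~\ref{lem:mono}. In $D_t$, the same lemma gives $\langle x_v\rangle\ge\xi_r(v)$, while \eqref{eq:unif} gives $\sum_v\langle x_v\rangle=t/2$. By Fact~\ref{fact:local},
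\[
\frac1t\,\E\sum_{v\le t}\bigl|\langle x_v\rangle-\xi_r(v)\bigr|\to\eta_r:=\tfrac12-\E\xi_r(o)\qquad(t\to\infty).
\]
Thus $\eta_r\ge0$. Proposition~\ref{prop:half} and monotone convergence show that $\eta_r\to0$ as $r\to\infty$. By \eqref{eq:holder}, for each $i$,
\begin{equation}\label{eq:close}
\limsup_{t\to\infty}\E\bigl[\langle x_{w_i}\rangle-\xi_r(w_i)\bigr]\le C\eta_r^{1/3}.
\end{equation}

\emph{Convergence in distribution.} Fix $r$. Each set $A_r(v)$ meets $A_r(v')$ for a bounded number of vertices $v'$, and these have bounded degrees. So the sets $A_r(w_i)$ are pairwise disjoint with probability $1-O_r(1/t)$.

Disjoint closed sets have no edges between them. The uniform measure for their union is therefore the product of the measures $\mu_{A_r(w_i)}$. By Lemma~\ref{lem:mono}, the vector $(x_{w_i})_i$ under $\mu_{D_t}$ then dominates a vector of independent variables with distribution functions $F_{r,w_i}$. Put
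\[
V_{t,r}=\int_0^1\prod_iF_{r,w_i}(x)\,dx,
\]
which is one minus the expected maximum of these independent variables. Both $\max_iz_i$ and $\sum_iz_i-\max_iz_i$ are increasing functions of $z$. Hence, when the sets are disjoint,
\[
0\le V_{t,r}-V_t\le\sum_i\bigl(\langle x_{w_i}\rangle-\xi_r(w_i)\bigr).
\]
By \eqref{eq:close}, $\limsup_t\E|V_{t,r}-V_t|\le C\eta_r^{1/3}$.

Given $G_t$, the $w_i$ are independent with law $p_t$. By Fact~\ref{fact:local}, the $p_t$-measure of each type of ball converges in probability to its probability under the degree-weighted law of $\T$. That law has total mass one. So the balls around $w_1,\dots,w_m$ converge jointly to balls in $m$ independent degree-weighted trees. Thus, as $t\to\infty$, the variable $V_{t,r}$ converges in distribution to the corresponding integral for these trees. As $r\to\infty$, that integral decreases to $V$. It follows that $V_t\to V$ in distribution.

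\emph{Uniform integrability.} By Jensen's inequality,
\[
0\le-\log V_t\le\sum_i\langle-\log(1-x_{w_i})\rangle.
\]
By \eqref{eq:unif}, $\sum_v\langle\log^6(1-x_v)\rangle=6!\,t$. Applying \eqref{eq:holder} with $g_v=\langle\log^2(1-x_v)\rangle$ gives $\E\log^2V_t\le C$.

Consequently $V>0$ almost surely, $\kappa_m$ is finite, and $\E\log V_t\to-\kappa_m$. Since $\vol(D_1)=1$,
\[
\E\log e(D_n)=\log n!+\sum_{t<n}\E\log V_t=\log n!-\kappa_mn+o(n).
\]
Lemma~\ref{lem:reduce} and Stirling's formula now give the expansion of $H(S(G))$.
\end{proof}

\section{Conclusion and Further Work}

We have shown that for $m\ge2$ the symmetries of a preferential attachment graph are accounted for by twins. This gives the asymptotic probability of symmetry for $m\ge3$ and settles the case $m=2$. We have also determined the structural entropy up to $o(n)$.

Some questions remain. The constant $\kappa_m$ is given as a monotone limit over finite subtrees. We have no closed form for it, and no rate for the error term in Theorem~\ref{thm:ent}. It would be useful to have a fast code that attains the linear term while supporting queries as in \cite{INW}.

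We have also not treated affine or nonlinear attachment. The factor $(\log n)^m$ comes from the logarithmic divergence of the second moment of the degrees, so we expect a different order for the probability of symmetry in those models. We conjecture that in the affine model twins remain the main source of symmetry whenever symmetry is rare.

\end{document}
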